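\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gfin}{\mathrm{PBHORS}^{<\infty}}
\newcommand{\Ginf}{\mathrm{PBHORS}^{\infty}}

\title{On a Decidable Dichotomy for Higher-Order\\ Probabilistic Verification, via the Tree-Width of Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost sure termination of probabilistic higher-order recursion schemes (PHORS) is undecidable, but it becomes decidable on several typed fragments whose generating functions are algebraic. Dal Lago, Fiorillo and Pistone asked whether some larger class has D-finite generating functions. We determine how far this approach can go.
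Call a PHORS \emph{tame} if its closures cannot be explored both arbitrarily deep and arbitrarily often. We prove a dichotomy that holds at all orders. A tame PHORS has a computable algebraic generating function, and so does its product with any finite monitor. Every other PHORS has a monitor whose generating function, for generic biases, is not even D-finite. Tameness is decidable. It is also equivalent to the runs having bounded tree-width, and to their having a decidable monadic second-order theory.
Hence the tame PHORS are the largest algebraic class that is stable under monitors and changes of bias, and no such class is D-finite without being algebraic. Stability cannot be omitted: we give an order-2 PHORS whose generating function is an elliptic integral.
\end{abstract}

\section{Introduction}

\paragraph*{Verifying Probabilistic Recursion Schemes}

Higher-order recursion schemes model the control flow of functional programs, and their model-checking problem is decidable \cite{Ong06}. Random choice changes this. Kobayashi, Dal Lago and Grellois \cite{KDG20} introduced probabilistic schemes (PHORS) and proved that \emph{almost sure termination} (AST) is undecidable from order 2 on. Attention then turned to fragments. AST is decidable at order 1 \cite{EY09,KDG20}, and for affine PHORS of any order \cite{LMO22}. For the latter one can also decide \emph{positive} AST (PAST), which asks in addition for a finite expected running time.

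Dal Lago, Fiorillo and Pistone \cite{DFP26} gave a common explanation of these results. They attach to a PHORS $\G$ the series
\[
a_\G(z)=\sum_{\ell\geq 0}\mathbb P(\G\text{ terminates in exactly }\ell\text{ steps})\,z^\ell .
\]
They show that it is \emph{algebraic} for the fragments above, and for two new classes $\Gfin$ and $\Ginf$ defined by graded types. AST and PAST then become first-order statements about real numbers.

\paragraph*{How Far Do Generating Functions Go?}

These type disciplines give sufficient conditions, and they leave two questions open. First, which PHORS are algebraic? Second, as asked in \cite[Section 9]{DFP26}, is there a larger class whose generating functions are \emph{D-finite}, that is, satisfy a linear differential equation with polynomial coefficients?

A single series can be simple by accident, and verification needs more than a single series. To check a property, one runs the program together with a \emph{monitor}, which keeps a finite amount of data in the control state and in closures. Moreover, a type discipline does not inspect the biases of the choices. We therefore ask which PHORS stay algebraic, or D-finite, under all monitors and all biases.

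\paragraph*{Tame and Wild PHORS}

Both questions have the same answer, and it depends only on how closures are reused. A closure may be used many times, and a use may go deep into it. Call a PHORS \emph{tame} if, for some $B$, no closure has more than $B$ uses reaching a given subterm at depth at least $B$. Call it \emph{wild} otherwise. The runs of a tame PHORS can be coded by a regular set of trees. Those of a wild PHORS contain a multiplication, of a depth by a number of uses, and this is incompatible with a linear differential equation.

\paragraph*{Contributions}
Our results hold at every order, with no safety or linearity assumption.
\begin{itemize}
\item We show that tame PHORS have runs of bounded tree-width and computable algebraic generating functions. AST and PAST are decidable for them, and the probability of any monadic second-order (MSO) property of terminating runs is computable.
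\item We show that every wild PHORS has a monitor that is neither semilinear nor, for generic biases, D-finite. This answers the question of \cite{DFP26} negatively for every class stable under monitors and changes of bias.
\item We show that tameness is decidable. One algorithm, needing no type annotations, therefore covers all such classes.
\item We construct an order-2 PHORS whose generating function is D-finite and transcendental. For individual programs, the two notions do differ.
\end{itemize}

\section{From Closures to Generating Functions, via Three Examples}

This section illustrates the dichotomy informally. We write $t\oplus u$ for a fair choice, and put $s=z/2$.

\paragraph*{A Tame PHORS Beyond Bounded Exponentials}

In the following program, a loop $L$ runs a body $Tk$ that may escape to a handler $k$:
\begin{equation}\label{eq:handler}
\begin{aligned}
S&\to Fe, & Fx&\to x\oplus L\,(T(F(Fx)))\,x,\\
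Lfx&\to x\oplus f(Lfx), & Tkx&\to x\oplus k .
\end{aligned}
\end{equation}
The parameter $f$ needs an infinite grade, and it receives a compound term. The class $\Ginf$ forbids this. Yet, although $Tk$ can be arbitrarily large and can be used arbitrarily often, at most one of its uses enters $k$. The other uses only see a piece of bounded size.

\paragraph*{A Wild PHORS}

Now let the same loop run a body that is built beforehand:
\[
S\to FI,\qquad Ff\to F(Jf)\oplus Lfe,\qquad Jfx\to fx,\qquad Ix\to x .
\]
Running $J^nI$ in the loop $m$ times takes more than $mn$ steps. The runs that build $J^nI$ contribute $zs^{n+2}/(1-sz^{n+1})$ to the generating function, and the poles of this summand move with $n$. Section~\ref{sec:wild} finds such moving singularities in every wild PHORS.

\paragraph*{A D-finite PHORS via the Arithmetic-Geometric Mean}

An identity between special functions can hide wildness. Consider the order-2 PHORS $\G_0$ below. Arrows carry probabilities, missing probability means divergence, and powers denote iterated application.
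\begin{align*}
S&\xrightarrow{1/2}HWe, & Wk&\xrightarrow{1/2}k,\\
Ufk&\xrightarrow{1/2}k, & Ufk&\xrightarrow{1/2}W^4(f((Uf)^2k)),\\
Hfk&\xrightarrow{1/2}(Uf)^2k, & Hfk&\xrightarrow{1/8}f((Uf)^5(H(Df)k)),\\
&& Dfk&\xrightarrow{1/8}W(f^2((Uf)^4k)).
\end{align*}

\begin{proposition}\label{prop:agm}
Let $K(x)=\sum_n\binom{2n}{n}^2x^n$. Then $a_{\G_0}(z)=8z^{-3}\bigl(K(z^7/512)-1\bigr)$. This series is D-finite and not algebraic.
\end{proposition}
\begin{proof}
For a term $f:o\to o$ built from $W,U,D,H$, let $[f]$ be the generating function of the runs from $fk$ to $k$. Put $x=s^6[f]/4$, and let $u=u(x)$ be the power series with $u=1+4xu^2$. The rules give
\[
[Uf]=su,\qquad s^6[Df]/4=x^2u^4,\qquad [Hf]=s^3u^2+xu^5\,[H(Df)] .
\]
So $[Hf]=s^3g(x)$, where $g$ is the unique series with $g(x)=u^2+xu^5g(x^2u^4)$. The Gauss--Landen transformation \cite[Chapter 1]{BB87} reads $K(x)=u\,K(x^2u^4)$, and therefore $g=(K-1)/(4x)$. For $f=W$ we have $x=z^7/512$ and $a_{\G_0}=s^4g(x)$, which is the stated formula. The series $K$ is hypergeometric. Its coefficients are asymptotic to $16^n/(\pi n)$, which excludes algebraicity \cite[Section VII.7]{FS09}.
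\end{proof}

\section{PHORS and Their Monitors}

In this section we fix our notation for schemes, and define uses, monitors and run graphs.

\subsection{Schemes, Runs and Uses}

Simple types are built from $o$ and $\to$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(\sigma\to\tau)=\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\tau))$. A \emph{PHORS} $\G$ has finitely many typed non-terminals, among them $S:o$, and finitely many rules $Fx_1\dots x_k\to t$. The \emph{body} $t:o$ is an applicative term over the non-terminals, the $x_h$ and a constant $e:o$. Each rule has a positive probability, and the probabilities of the rules for one non-terminal sum to at most~1. Probabilities are real numbers, assumed rational when they are given to an algorithm. We write $r$ for the order of $\G$, and $\kappa\geq1$ for a bound on the arities.

A \emph{run} is a sequence of rule applications $S=t_0\to t_1\to\dots\to t_\ell=e$. Thus \emph{all our runs are terminating}. The series $a_\G(z)$ is the sum, over all runs, of $z^\ell$ times the product of the probabilities of the rules applied.

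We view terms as binary trees and call their vertices \emph{occurrences}. The order of an occurrence is that of its type. If $v$ lies inside $u$, possibly with $v=u$, we write $v\subseteq u$, and $d(u,v)$ is their distance. If $t_{i-1}=Fc_1\dots c_k$, the $c_h$ are its \emph{arguments}, and the occurrences $Fc_1\dots c_h$ ($0\leq h\leq k$) form its \emph{spine}.

Step $i$ discards the spine of $t_{i-1}$. It gives each occurrence inside $c_h$ one \emph{copy} for each $x_h$ in the body. It \emph{creates} the other occurrences of $t_i$, which we call \emph{nodes}. Step $0$ creates $t_0$. We make the copy relation reflexive and transitive, and call $u$ a \emph{precursor} of its copies. Each occurrence is a copy of exactly one node, and its \emph{creator} is the step that created this node. An occurrence \emph{descends} from $u$ if it is a copy of an occurrence inside $u$.

\begin{definition}[uses]
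Fix a run. A \emph{use} of an occurrence $u$ is a copy of $u$ on the spine of one of $t_0,\dots,t_{\ell-1}$. For $v\subseteq u$, a use of $u$ \emph{reaches} $v$ if some use of $v$ descends from it. We write $m(u,v)$ for the number of uses of $u$ that reach $v$.
\end{definition}

\begin{lemma}\label{lem:uses}
Let $v\subseteq c\subseteq u$. Every use of $v$ descends from exactly one use of $u$. Moreover,
\[
m(u,v)\leq m(c,v)\leq\ell\qquad\text{and}\qquad m(u,v)\,d(u,v)\leq(\kappa+1)\ell .
\]
\end{lemma}
\begin{proof}
Follow the precursors of a use of $v$, starting from $v$. The surrounding copy of $u$ is copied along until it lies on a spine and is discarded. This happens at the latest when the copy of $v$ lies on a spine. This proves the first claim. The resulting map from uses of $v$ to uses of $u$ factors through the uses of $c$, so $m(u,v)\leq m(c,v)$. A spine contains at most one copy of $c$, so $m(c,v)\leq\ell$. Finally, each occurrence on the path from $u$ to $v$ has at least $m(u,v)$ uses. These uses are all distinct, and there are at most $(\kappa+1)\ell$ spine occurrences.
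\end{proof}

\subsection{Monitors}

\begin{definition}[monitor]
A \emph{monitor} $\M$ of $\G$ has a finite set $Q$ of \emph{colours}. Its configurations are terms whose occurrences are coloured, together with a \emph{state} in $Q$. It starts from a fixed configuration on $S$, and has a finite family of \emph{transitions}. A transition reads the head symbol, the state and the colours on the spine. It specifies a rule of $\G$, the next state, and the colours of the nodes created. Copies keep their colours. Transitions have positive probabilities, which sum to at most 1 for each possible reading. Runs and $a_\M(z)$ are defined as for $\G$.
\end{definition}

The PHORS $\G$ is a monitor of itself, and so is its product with a finite automaton.

\begin{remark}\label{rem:compile}
A monitor is again a program of the same order, in the probabilistic $\lambda Y$-calculus with ground tuples used in \cite{LMO22,DFP26}. Translate $\sigma_1\to\dots\to\sigma_k\to o$ as $\sigma_1^*\to\dots\to\sigma_k^*\to o^{Q^{k+1}}$. An index $\omega\in Q^{k+1}$ records the state and the colours met so far on the spine. An application $tu$ of colour $q$ becomes $\lambda\vec y.\langle\pi_{\omega q}(t^*u^*\vec y)\rangle_\omega$, and $e$ becomes $\langle e\rangle_\omega$. A leaf $F$ of colour $q$ becomes a non-terminal $F_q$. Its component $\omega$ chooses a transition reading $F$ and $\omega q$, and projects the translated body on the next state. Only tuples, projections and choices have been added, so no argument is used more often than before.
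\end{remark}

\subsection{Run Graphs}

The \emph{graph} of a run has the steps $0,\dots,\ell$ as vertices. Step $i\geq1$ has a successor edge from $i-1$ and, for each argument $c_h$ of $t_{i-1}$, an $h$-th \emph{pointer} to the creator of $c_h$. Its label records its rule or transition, and the position of the node of each $c_h$ in the body applied by that creator. Tree-width refers to the underlying undirected graph, which monitors do not change.

\begin{lemma}\label{lem:mso}
The runs of a monitor are in bijection with their graphs, and the class of these graphs is effectively MSO-definable.
\end{lemma}
\begin{proof}
The labels determine the run. Given a labelled word with backward pointers, we can read the term $t_i$ from its root: we start in the body applied by step $i$, and follow the $h$-th pointer of the current step whenever we meet $x_h$. The structure is a run graph if and only if $t_\ell=e$ and each step $i\geq1$ records the correct state, spine and argument nodes of $t_{i-1}$. Each of these checks follows a bounded number of pointers.
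\end{proof}

\section{The Dichotomy}

We now state the main theorem, which is proved in the next two sections.

\begin{definition}[tame and wild PHORS]
For $B\geq1$, a PHORS is \emph{$B$-tame} if, in all of its runs, $d(u,v)\geq B$ implies $m(u,v)\leq B$. It is \emph{tame} if it is $B$-tame for some $B$, and \emph{wild} otherwise.
\end{definition}

\begin{theorem}[dichotomy]\label{thm:main}
For a PHORS $\G$ of any order, the following are equivalent.
\begin{enumerate}
\item $\G$ is tame.
\item The run graphs of $\G$ have bounded tree-width.
\item For every monitor $\M$ of $\G$, the series $a_\M(z)$ is algebraic.
\item For every monitor $\M$ of $\G$, the series $a_\M(z)$ is D-finite.
\item For every monitor of $\G$, the vectors counting how often a run takes each transition form a semilinear set.
\item It is decidable whether a given MSO sentence holds in some run graph of $\G$.
\end{enumerate}
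Moreover, it is decidable whether $\G$ is tame. If it is, then from any monitor $\M$ one can compute a finite polynomial fixpoint system whose least solution has $a_\M$ as a component.
\end{theorem}

\begin{corollary}\label{cor:ast}
AST and PAST are decidable for tame PHORS. The probability of terminating by a run that satisfies a given MSO sentence is an algebraic number, and it can be computed exactly.
\end{corollary}

\begin{corollary}\label{cor:nogo}
If all monitors of all members of a class of PHORS have D-finite generating functions, then the class consists of tame PHORS, and all these generating functions are algebraic.
\end{corollary}

\begin{remark}[biases]\label{rem:bias}
Conditions 3 and 4 range over real probabilities. For a wild PHORS we construct one monitor with two parameters $x,y\in(0,1]$. Its series fails to be D-finite for all $(x,y)$ outside a countable union of algebraic curves. For rational parameters we prove that no bound on the order and degree of a differential equation works for all of them. So Corollary~\ref{cor:nogo} also covers any method that treats only rational biases, if the size of its equations is bounded independently of their values. We do not prove that D-finiteness fails at a single rational point.
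\end{remark}

\begin{remark}[known fragments]
A ground occurrence has at most one use, since this use is the whole term. By Lemma~\ref{lem:uses}, order-1 PHORS and example \eqref{eq:handler} are therefore tame. Under a graded typing, a node has at most as many uses as the product of the grades of the argument positions above it in its body. This product is finite in affine PHORS and in $\Gfin$. In $\Ginf$ it is infinite only for leaves. So these fragments are tame too.
\end{remark}

\section{Tame PHORS}

In this section we show that the runs of a tame PHORS can be coded bijectively by a regular set of trees.

\subsection{From Tameness to Separators}

A graph is \emph{$k$-separable} if, for each set $W$ of vertices, one can delete at most $k$ vertices so that every remaining component contains at most $|W|/2$ elements of $W$. Graphs of tree-width less than $k$ are $k$-separable \cite{RS86}.

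\begin{proposition}\label{prop:sep}
If $\G$ is $B$-tame, its run graphs are $k$-separable for some $k$ computable from $\G$ and $B$.
\end{proposition}

The proof is in Appendix~\ref{app:sep}. It arranges the steps in a tree, attaching a deep use of a closure to the step that created the closure, and a shallow use to its caller. A subtree then exchanges only boundedly many closures with the rest of the run, because each exchange lowers the order.

\subsection{From Separators to Polynomial Systems}

\begin{lemma}[coding lemma]\label{lem:code}
Let $\mathcal C$ be an MSO-definable class of $k$-separable run graphs. Its members have tree-width at most $3k+2$. One can compute a regular language of finite binary trees in bijection with $\mathcal C$. Each vertex of a graph is assigned to one position of its tree, and the label of a position lists the labels of the vertices assigned to it.
\end{lemma}

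The proof, in Appendix~\ref{app:code}, uses the order of the steps to choose a canonical tree decomposition.

\begin{proposition}\label{prop:alg}
Suppose that the run graphs of $\G$ are $k$-separable. Then conditions 2--6 of Theorem~\ref{thm:main} hold. Given $k$, the polynomial system can be computed, and the problems of Corollary~\ref{cor:ast} can be solved.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:mso}, the coding lemma applies to the runs of a monitor $\M$, and to those among them that satisfy an MSO sentence. This gives condition 2. Parikh's theorem gives condition 5, and an emptiness test gives condition 6.

Take a deterministic bottom-up automaton for the codes, and keep only the states that occur in accepted trees. Give a transition of probability $p$ the weight $pz$, and give a tree label $\lambda$ the product $\mathrm{wt}(\lambda)$ of the weights of the transitions it lists. Let $Y_q$ be the total weight of the trees evaluated to $q$. These quantities are the least solution of
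\[
Y_q=[\,q\text{ is the state of the empty tree}\,]+\sum_{\lambda(q_1,q_2)\to q}\mathrm{wt}(\lambda)\,Y_{q_1}Y_{q_2},
\qquad a_\M=\sum_{q\text{ final}}Y_q .
\]
For $0<z\leq1$ each $Y_q$ is finite, since its product with the positive weight of an accepting context is at most $a_\M(z)\leq1$. Hence $a_\M$ is first-order definable on $(0,1]$ in the real field. It therefore satisfies a nonzero polynomial equation on an interval. Being analytic in the unit disc, it is an algebraic series. Algebraic series are D-finite \cite{FS09}, so conditions 3 and 4 hold.

For rational probabilities, Tarski's procedure computes $a_\M(1)$. It also decides whether $a_\M'(1)<\infty$, which says that $(a_\M(1)-a_\M(z))/(1-z)$ is bounded on $(0,1)$.
\end{proof}

The same proof works if $z$ counts only some of the transitions, for instance the proper probabilistic choices.

\section{Wild PHORS}\label{sec:wild}

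In this section we show that one finite monitor can witness wildness. We then derive the remaining implications and the decision procedure.

\subsection{Counting Uses with Tickets}

Counting the uses of $u$, or those of $v$, is easy. Counting $m(u,v)$ is not: many uses of $u$ can be in progress at once, and each can reach $v$ many times or never. We send a token from $u$ to $v$ at each use, and ensure that tokens are never duplicated. Since a closure may contain unboundedly many tokens, we bundle them into \emph{tickets}.

\begin{definition}[the monitor $\M_w$]
Let $w\geq1$. The \emph{items} are two \emph{tokens} $\alpha,\beta$ and the \emph{tickets} $1,\dots,w$. The colour of a node consists of:
\begin{itemize}
\item a \emph{direction}, which is left, right or stop, and is always stop at a leaf;
\item a bit saying whether the node is the \emph{source};
\item for an application, a \emph{table}, which assigns to each ticket a set of items for each of the two children.
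\end{itemize}
The state records the items held by the root, initially none. It also ensures that at most one node is made the source, and that $\beta$ is issued at most once. A step has two phases.
\begin{enumerate}
\item Go down the spine. At a copy of the source, optionally issue $\alpha$, and optionally issue $\beta$. Each ticket held by the current occurrence is spent, and the children receive the items in its table entry. Each token held by the current occurrence \emph{moves} to the child given by the direction, or \emph{arrives} and is removed if the direction is stop.
\item Choose a rule. Give each item held by an argument $c_h$ to at most one occurrence of $x_h$ in the body. New leaves hold nothing. From the bottom up, each new application files every item held by its children in one entry of its table, and then holds the tickets whose entries are nonempty. Choose the directions and source bits of the new nodes.
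\end{enumerate}
There is one transition for each reading and each way of making these choices. The \emph{counters} of a run are the number $m$ of arrivals of $\alpha$ and the number $n$ of moves of $\beta$.
\end{definition}

Let $u$ be a node and $v\subseteq u$, with $d=d(u,v)\geq1$. A use of $v$ determines a \emph{route} $u_0,\dots,u_d$: these are the uses, of the occurrences on the path from $u$ to $v$, from which it descends. The route is \emph{pending} in $t_i$ if $u_0$ lies in an earlier term and $u_d$ does not. In that case let $u_h$ be its first member that is not in an earlier term. The \emph{position} of the route is the precursor of $u_h$ in $t_i$. If an occurrence $g$ contains this position, the route \emph{selects} the use of $g$ from which $u_h$ descends.

A \emph{bundle} is a nonempty set of routes from $u$ to $v$ that start at distinct uses of $u$. Its \emph{load} is the largest number of uses of a single occurrence that its routes select.

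\begin{lemma}[ticket lemma]\label{lem:ticket}\leavevmode
\begin{enumerate}
\item If a run of $\M_w$ has counters $(m,n)$, then the underlying run of $\G$ has occurrences $v\subseteq u$ with $m\leq m(u,v)$ and $n\leq d(u,v)$.
\item If a run of $\G$ has a bundle of $m$ routes from $u$ to $v$, of load at most $w$, then $\M_w$ has a run with counters $(m,d(u,v))$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:ticket}. The central point is that a fixed number of tickets suffices.

\begin{proposition}\label{prop:witness}
If $\G$ is wild, there is $w$ such that, for every $n\geq1$, the monitor $\M_w$ has runs with counters $(m,n)$ for arbitrarily large $m$.
\end{proposition}

The proof, in Appendix~\ref{app:witness}, takes $u$ of the least order at which $\G$ is wild. Two routes are then always separated by a closure of lower order. If the load were large, an exchange argument in a finite model would give one such closure too many deep uses.

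\subsection{From Counters to Singularities}

Take $w$ as in Proposition~\ref{prop:witness}, and let $N$ be the number of transitions of $\M_w$. Let $c_{m,n,\ell}$ be the number of its runs of length $\ell$ with counters $(m,n)$. By Lemmas~\ref{lem:uses} and~\ref{lem:ticket} and Proposition~\ref{prop:witness}:
\begin{enumerate}
\item[(a)] $\sum_{m,n}c_{m,n,\ell}\leq N^\ell$;
\item[(b)] if $c_{m,n,\ell}\neq0$, then $m\leq\ell$ and $mn\leq(\kappa+1)\ell$;
\item[(c)] for each $n\geq1$ there are arbitrarily large $m$ with $c_{m,n,\ell}\neq0$ for some $\ell$.
\end{enumerate}

\begin{proposition}\label{prop:notdfinite}
The series $A=\sum c_{m,n,\ell}\,x^my^nz^\ell$ is not D-finite in $z$ over $\Q(x,y)$.
\end{proposition}
\begin{proof}
Suppose that $LA=0$ for a nonzero $L\in\Q[x,y,z]\langle\partial_z\rangle$. Write $L=\sum_iy^iL_i$ and $A=\sum_ny^nA_n(x,z)$. Dividing by a power of $y$, assume that $L_0\neq0$, and let $q(x,z)$ be its leading coefficient. Then
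\begin{equation}\label{eq:rows}
L_0A_n=-\sum_{1\leq i\leq n}L_iA_{n-i}.
\end{equation}
For real $x\geq1$, let $R_n(x)$ be the radius of convergence of $A_n(x,\cdot)$. By (a) and (b) it is positive, and
\begin{equation}\label{eq:radius}
R_n(x)\geq N^{-1}x^{-(\kappa+1)/n}\qquad(n\geq1).
\end{equation}

\emph{For fixed $n\geq1$, the radius tends to $0$ as $x\to\infty$.} By \eqref{eq:rows} and induction, $A_n$ is D-finite over $\Q(x)$. So there is a recurrence
\[
\sum_{(i,j)\in\Delta}p_{ij}(\ell)\,c_{m+i,n,\ell+j}=0\qquad(m,\ell\in\mathbb Z),
\]
with $\Delta$ finite and nonempty, and with nonzero polynomials $p_{ij}$. After a shift, we can assume that $(0,0)\in\Delta$ and that every other element has $i>0$, or has $i=0$ and $j<0$. Let $\nu(m)$ be the least $\ell$ with $c_{m,n,\ell}\neq0$, so that $\nu(m)\geq m$.

If $m$ is large and $\nu(m)$ is finite, then at $\ell=\nu(m)$ the term $(0,0)$ is nonzero and the other terms with $i=0$ vanish. Hence $\nu(m+i)\leq\nu(m)+C$ for some $i>0$, with $C$ independent of $m$. By (c) we can start this process, and iterating it gives a constant $C'$ and infinitely many $m$ with $\nu(m)\leq C'm$. The $c_{m,n,\ell}$ are nonnegative integers, so $R_n(x)\leq x^{-1/C'}$.

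\emph{All the radii come from one curve.} Let $x$ be so large that $q(x,\cdot)\neq0$. By \eqref{eq:rows} and induction, each $A_n(x,\cdot)$ continues analytically along every path that starts near $0$ and avoids the roots of $q(x,\cdot)$. A power series has a singularity on its circle of convergence, so for $n\geq1$ the number $R_n(x)$ is the modulus of such a root.

By Puiseux's theorem there are $\varepsilon,\eta>0$, depending only on $q$, such that for large $x$ every root has modulus at least $\varepsilon$ or at most $x^{-\eta}$. Thus for each $n\geq1$ we have $R_n(x)\leq x^{-\eta}$ for all large $x$. This contradicts \eqref{eq:radius} when $n>(\kappa+1)/\eta$.
\end{proof}

\subsection{Deciding the Dichotomy}

We use two results about the word language of a nondeterministic recursion scheme. It is decidable whether it meets a given regular language \cite{Ong06}. It is also decidable whether, for every $k$, it contains a word in which each of some given letters occurs at least $k$ times. The latter is the \emph{diagonal problem}, solved by Clemente, Parys, Salvati and Walukiewicz \cite{CPSW16}.

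\begin{proof}[Proof of Theorem~\ref{thm:main} and its corollaries]
By Propositions~\ref{prop:sep} and~\ref{prop:alg}, condition 1 implies condition 2, and condition 2 implies conditions 3--6.

\emph{4 implies 1.} Let $\G$ be wild, and take $\M_w$ as above. Give probability $x^ay^b/N$ to each transition that adds $(a,b)$ to the counters. The generating function is then $A(x,y,z/N)$. For each $D$, the series $z^i\partial_z^jA$ with $i,j\leq D$ are linearly independent over $\Q(x,y)$, by Proposition~\ref{prop:notdfinite}. So some maximal minor of their coefficient matrix is a nonzero polynomial $P_D(x,y)$. Where $P_D$ does not vanish, there is no differential equation of order and degree at most $D$. Where no $P_D$ vanishes, the series is not D-finite. This also proves the claims of Remark~\ref{rem:bias}.

\emph{5 implies 1.} Let $\G$ be wild. Under condition 5, the set of triples $(m,n,\ell)$ of runs of $\M_w$ is semilinear. By (c), one of its linear components has both $m$ and $n$ unbounded. Along the sum of the periods of this component, $mn$ grows quadratically and $\ell$ grows linearly. This contradicts (b).

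\emph{6 implies 2.} An edge of a run graph is determined by its later endpoint and one of $\kappa+1$ indices. So quantification over sets of edges reduces to quantification over sets of vertices. By Seese's theorem \cite{Seese91}, a class of finite graphs whose MSO theory with edge-set quantifiers is decidable has bounded tree-width.

\emph{Decidability.} By Remark~\ref{rem:compile}, and the usual elimination of tuples and abstractions, $\M_w$ is a nondeterministic recursion scheme. Let it emit one kind of letter for each counter. For $w=1,2,\dots$ we perform two tests.
\begin{itemize}
\item If $\M_{w+1}$ has no run with $m>w$ and $n\geq w$, answer ``tame''. The load of a bundle is at most its size, so by Lemma~\ref{lem:ticket} this happens exactly when $\G$ is $w$-tame.
\item If $\min(m,n)$ is unbounded over the runs of $\M_w$, answer ``wild''. This is a diagonal problem, and the answer is correct by Lemma~\ref{lem:ticket}.
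\end{itemize}
By Proposition~\ref{prop:witness}, one of the tests eventually succeeds. In the tame case we obtain $B=w$, and Propositions~\ref{prop:sep} and~\ref{prop:alg} give the polynomial system and Corollary~\ref{cor:ast}. Corollary~\ref{cor:nogo} is the implication from 4 to 1 and 3.
\end{proof}

\section{Related Work}

The closest work is \cite{DFP26}, which proves algebraicity for graded PHORS through the weighted relational model and raises the question of D-finiteness. The affine case was solved in \cite{LMO22}, using the tree-stack automata of \cite{CM19}. These papers give sufficient conditions and no converse. Adams, Freden and Mishna \cite{AFM13} study the series of indexed grammars and give non-algebraic examples. Mishna and Zabrocki \cite{MZ08} obtain D-finite series from grammars with a shuffle product, an operation that recursion schemes do not have.

Madhusudan and Parlato \cite{MP11} explained the decidability of several automaton models by the tree-width of their runs, and our run graphs follow their idea. The coding lemma combines the separator recursion of Robertson and Seymour \cite{RS86} with the standard translation from MSO to tree automata \cite{CE12}. The way borders pass from functions to their arguments in Appendix~\ref{app:borders} is familiar from higher-order contracts \cite{FF02}.

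Our theorem has an analogue for transducers. Engelfriet and Maneth \cite{EM03} proved that macro tree transducers of linear size increase are MSO-definable, and that this property is decidable; see also \cite{GLN25}. Their normal form inlines parameters that take finitely many values, and the treatment of infinite grades in \cite{DFP26} is similar. Our handling of shallow uses is in the same spirit, but it is decided separately for each use.

\section{Conclusion}

For PHORS taken together with their monitors, algebraicity, D-finiteness, semilinearity, bounded tree-width and decidability of MSO on runs are one and the same property, and this property is decidable. A larger class that is stable under monitors cannot be handled by linear differential equations for its generating functions.

Some questions remain. We give no complexity bound for deciding tameness. We do not know whether every wild PHORS has a non-D-finite monitor with rational probabilities. Proposition~\ref{prop:agm} also raises the question of which D-finite series arise from individual wild PHORS.

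\appendix

\section{Proofs of Section 5}

\subsection{Borders}\label{app:borders}

Suppose that the occurrences of a term are split into two \emph{sides}. A \emph{border} is an occurrence that is not on the side of its parent. A spine occurrence $Fc_1\dots c_h$ of $Fc_1\dots c_k$ is \emph{applied to} the arguments $c_{h+1},\dots,c_k$. Their orders are all smaller than its own.

\begin{lemma}\label{lem:border}
Rewrite $Fc_1\dots c_k$ by one step, putting new nodes on the side of $F$ and letting copies keep their side.
\begin{enumerate}
\item An argument that is not on the side of $F$ is a border, or some border on the spine is applied to it.
\item Each border of the result is a copy of a border, or of an argument that is not on the side of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If such an argument is not a border, then its parent is not on the side of $F$. So the spine has a border strictly below that parent. For the second claim, a new node has no parent or a new parent, so it is not a border. A copy of an occurrence strictly inside an argument keeps its parent. A copy of an argument has no parent or a new parent.
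\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}\label{app:sep}

Fix a run. Call a spine occurrence \emph{deep} if some occurrence at distance $B$ inside it has a use, and \emph{shallow} otherwise. By Lemma~\ref{lem:uses}, the occurrences inside a shallow one that have a use are at distance less than $B$ from it. In particular, nothing that descends from a shallow occurrence is deep. The head symbol is always shallow. There are at most $2^B$ occurrences at distance $B$ inside a node, so by tameness each node has at most $B'=B2^B$ deep uses.

\paragraph*{A tree of steps}
We give each occurrence a step as its \emph{owner}. A node is initially owned by its creator, and copies inherit owners. We also give the root of $t_i$ a dummy parent owned by $i$.

At the beginning of step $i\geq1$, let $c$ be the topmost shallow occurrence on the spine of $t_{i-1}$, and let $\pi(i)<i$ be the owner of its parent. Then $\pi(i)$ \emph{adopts} $c$: it becomes the owner of every occurrence inside $c$. After this we rewrite. The map $\pi$ is the parent map of a tree $T$ on the steps, rooted at $0$.

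The degree of $T$ is bounded. Indeed, let $\pi(i)=s$ with $i\neq s+1$. Then $t_{i-1}$ has a deep spine occurrence owned by $s$. No precursor of it was adopted, so it is a deep use of a node created by $s$. Hence $s$ has at most $1+bB'$ children, where $b$ bounds the sizes of bodies.

\paragraph*{The borders of a subtree}
Fix $s\geq1$, and let $T_s$ be its subtree. The side of a step is whether it belongs to $T_s$. The side of an occurrence is that of its owner. The root of a term is compared with its dummy parent, which counts as a new node in Lemma~\ref{lem:border}.

Adoption creates no border, and after it every border on the spine is deep. For $i\neq s$, the head is then on the side of $i$, so Lemma~\ref{lem:border} applies to step $i$.

Let $P$ be the least set of nodes such that:
\begin{itemize}
\item $P$ contains the nodes of the arguments of $t_{s-1}$;
\item if a deep use of a node of $P$ is applied to an argument, then $P$ contains the node of that argument.
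\end{itemize}
The second clause lowers the order, so $|P|\leq\kappa\sum_{h<r}(\kappa B')^h$. There are no borders before step $s$. By induction on $i$ and Lemma~\ref{lem:border}, we obtain:
\begin{quote}
$(*)$ Every border is a copy of a node of $P$. So is every argument of $t_{i-1}$ that, after adoption, is not on the side of $i$.
\end{quote}

\paragraph*{Covering the edges that leave a subtree}
Let $Z_s$ consist of $s$, the steps $i$ such that $t_{i-1}$ contains a deep use of a node of $P$, and the creators of the occurrences at distance at most $B$ inside a node of $P$. Then $|Z_s|\leq1+|P|(B'+2^{B+1})$. We claim that every edge between the two sides has an endpoint in $Z_s$.

Suppose that $i-1$ and $i\neq s$ are on different sides. After adoption, the dummy parent and the head of $t_{i-1}$ are on different sides. So the spine contains a border, which is deep. By $(*)$, we have $i\in Z_s$.

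Suppose next that $i$ and the creator of an argument $a$ of $t_{i-1}$ are on different sides. If after adoption $a$ is on the side of its creator, then $(*)$ puts this creator in $Z_s$.

Otherwise some precursor $a'$ of $a$ changed side when a shallow occurrence $c\supseteq a'$ was adopted. Just before that adoption, the path from $c$ to $a'$ contained a border, which is a copy of a node of $P$. We have $a'\neq c$, since $a'$ is not on a spine. The parent of $a'$ is copied along with the precursors of $a$ until it lies on a spine, so it has a use. Since $c$ is shallow, $d(c,a')\leq B$. Thus $a'$ is at distance at most $B$ inside the border, and its creator belongs to $Z_s$.

\paragraph*{Separators}
Put $Z_0=\emptyset$. Given a nonempty set $W$ of steps, choose a lowest $s$ such that $T_s$ contains more than half of $W$. Delete $s$, the set $Z_s$, and the sets $Z_{s'}$ for the children $s'$ of $s$. Each remaining component lies in some $T_{s'}$ or outside $T_s$, so it contains at most half of $W$. The number of deleted vertices has a bound computable from $\G$ and $B$.\qed

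\subsection{Proof of Lemma~\ref{lem:code}}\label{app:code}

Fix a member of $\mathcal C$. For a set $C$ of vertices, let $\partial C$ be the set of its neighbours outside $C$. Call $C$ \emph{good} if it is nonempty and connected, and $|\partial C|\leq2k+2$. The set of all vertices is good.

Each good $C$ has a nonempty subset $X$, of size at most $k+1$, such that all components of $C\setminus X$ are good. To see this, let $Y$ be a separator of size at most $k$ for $W=\partial C$, and let $X=(Y\cap C)\cup\{x\}$ for any $x\in C$. A component $C'$ of $C\setminus X$ lies in a single component $E$ of the graph minus $Y$. So $\partial C'\subseteq(W\cap E)\cup Y\cup\{x\}$, which has size at most $2k+2$. Let $X(C)$ be the lexicographically least suitable subset $X$.

Starting from the set of all vertices, build an ordered tree in which the children of $C$ are the components of $C\setminus X(C)$, sorted by their least elements. The sets $X(C)$ partition the vertices. The bags $\partial C\cup X(C)$ form a tree decomposition, and have size at most $3k+3$.

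Number each bag in increasing order. Label $C$ by the structure induced on its bag, by the subset $X(C)$, and by the numbers that the elements of $\partial C$ have in the parent bag. This labelled tree is the \emph{code} of the graph, and there are finitely many possible labels.

The graph is recovered from its code by an MSO interpretation, whose universe consists of the pairs of a tree position and an element of its set $X$. So coding is injective. A labelled tree is the code of a member of $\mathcal C$ if and only if two conditions hold. First, it decodes to a member of $\mathcal C$. Second, at each position, the label and the children are those prescribed above for the set $C$ of vertices assigned to the subtree of that position. Both conditions are expressible in MSO, because the order of the steps is definable from the successor edges. So the codes form a computable regular language \cite{CE12}. The first-child/next-sibling encoding makes them binary.\qed

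\section{Proofs of Section 6}

\subsection{Proof of Lemma~\ref{lem:ticket}}\label{app:ticket}

\emph{Part 1.} If the run has no source, both counters are $0$. Otherwise let $u$ be the source, and follow the directions from $u$ to the first occurrence $v$ marked stop.

In any configuration, unfolding the tickets recursively from the root places each token on an occurrence. A step moves or removes the tokens on the spine, according to the directions. A token inside an argument then ends up on at most one copy of its occurrence, since each item is given to at most one occurrence of a variable and is filed in one entry. So tokens are never duplicated, and each travels along the path from $u$ to $v$.

At most one $\alpha$ is issued at each use of $u$, and it arrives only if this use reaches $v$. Hence $m\leq m(u,v)$. There is at most one $\beta$, so $n\leq d(u,v)$.

\emph{Part 2.} The occurrences on the path from $u$ to $v$ have different sizes, so they are copies of distinct nodes. When these nodes are created, give them the directions of the path, with stop at $v$. Make $u$ the source. Issue $\alpha$ at the start of each route, and let $\beta$ accompany one of them.

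We maintain two properties. The tokens of each pending route sit at its position. Moreover, all routes represented by one item at an occurrence select the same use of that occurrence.

An item held by an argument $c_h$ is given to the occurrence of $x_h$ that receives the precursor of the selected use. Now consider a new application $g$. The routes of an item held by a child of $g$ select one use of that child, and therefore one use of $g$. At most $w$ uses of $g$ are selected in all. Number them, and file each item under the number of its use. Each resulting ticket has the second property.

The ticket is spent at the use that it stands for. The items that it then releases are placed on precursors of their own selected uses, so both properties persist. Every token therefore follows its route to the end, and the counters are $(m,d(u,v))$.\qed

\subsection{Proof of Proposition~\ref{prop:witness}}\label{app:witness}

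Only finitely many orders occur. So there is a least $j$ such that $\min(m(u,v),d(u,v))$ is unbounded over all runs and all $u$ of order $j$. Choose $B\geq1$ such that, in every run,
\begin{equation}\label{eq:low}
\mathrm{ord}(c)<j\ \text{ and }\ d(c,v)\geq B\qquad\text{imply}\qquad m(c,v)\leq B .
\end{equation}
Call $v$ \emph{remote} in $g$ if $v\subseteq c\subseteq g$ for some $c$ with $\mathrm{ord}(c)<j$ and $d(c,v)\geq B$.

\begin{lemma}[exchange lemma]\label{lem:exchange}
There is $w_0$ such that, in every run, each occurrence $g$ has at most $w_0$ uses that reach some occurrence remote in $g$.
\end{lemma}
\begin{proof}
We work in the $\lambda Y$-calculus with a nondeterministic choice $+$ and with letters $a_h,b_h:o\to o$, for $1\leq h\leq B+1$. A letter in head position is emitted, and reduction continues with its argument. Call a closed ground term \emph{successful} if it has a reduction to $e$ that emits each $a_h$ exactly once and each $b_h$ at least once.

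This is a regular condition on the emitted word. So there is a model, finite at every type, in which the value of a term determines whether it is successful \cite{SW15}. Explicitly, take an automaton for the condition. Interpret $o$ by sets of states, $e$ by the final states, letters by predecessor maps, $+$ by union, function types by monotone maps, and recursion by least fixpoints.

Let $g$ be an occurrence of $t_i=C[g]$. For $v\subseteq g$, let $g^{v,h}$ be $g$ with $v$ replaced by $\lambda\vec y.\,b_h(v\vec y)$. The \emph{profile} of $v$ is the tuple of the values of $g^{v,1},\dots,g^{v,B+1}$ in the model. The type of $g$ ranges over a finite set, so the number of profiles has a bound $p$ that is independent of $g$ and of the run. Put $w_0=pB$.

Suppose that more than $w_0$ uses of $g$ reach remote occurrences. Then some $B+1$ distinct uses reach remote occurrences $v_1,\dots,v_{B+1}$ with the same profile. The term
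\[
C\Bigl[\lambda\vec y.\ g\vec y+\sum_{h=1}^{B+1}a_h\bigl(g^{v_h,h}\,\vec y\bigr)\Bigr]
\]
is successful: follow the given run, taking summand $h$ at the $h$-th of these uses and the first summand at all other uses. Replacing every $v_h$ by $v_1$ does not change the value of this term, so the result is successful too.

Erase the letters from a successful reduction of the new term, and prefix it with $t_0\to\dots\to t_i$. This gives a run of $\G$ in which $B+1$ distinct uses of $g$ reach $v_1$. If $c$ witnesses that $v_1$ is remote, Lemma~\ref{lem:uses} gives $m(c,v_1)>B$ in this run. This contradicts \eqref{eq:low}.
\end{proof}

\begin{lemma}[separation lemma]\label{lem:separation}
Suppose that two routes of a bundle from a node $u$ of order $j$ are pending in $t_i$. Then the path between their positions contains an occurrence of order less than $j$.
\end{lemma}
\begin{proof}
Let the later route start at the use $u'$ in $t_{i'}=u'd_1\dots d_k$, where $i'<i$. The earlier route is pending in $t_{i'}$. Its position there descends from another use of $u$, so it is not inside $u'$. It is smaller than $u'$, so it does not contain $u'$. It therefore lies inside some $d_h$.

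Put the occurrences inside $d_1,\dots,d_k$ on one side, and the other occurrences of $t_{i'}$ on the other. In later steps, put new nodes on the side of the head. The initial borders are the $d_h$, which have order less than $j$. By Lemma~\ref{lem:border}, all later borders have order less than $j$ too. Copies keep their sides, so the two positions in $t_i$ are on opposite sides. The path between them therefore contains a border.
\end{proof}

We can now prove the proposition, with $w=w_0+1$. Let $m,n\geq1$. By the choice of $j$, some run has occurrences $v^+\subseteq u$, with $u$ of order $j$, such that $d(u,v^+)\geq n+B$ and $m(u,v^+)\geq m$. Passing to a precursor, we can assume that $u$ is a node. Let $v$ be the occurrence at distance $n$ from $u$ on the path to $v^+$. Choose $m$ uses of $v^+$ that descend from distinct uses of $u$. The uses of $v$ from which they descend determine a bundle of $m$ routes from $u$ to $v$.

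Let $g$ be any occurrence, and consider the pending routes whose positions lie inside $g$. The path between two such positions stays inside $g$, and each occurrence on it contains one of the two. By Lemma~\ref{lem:separation}, all these positions, with at most one exception, therefore lie inside some $c\subseteq g$ of order less than $j$.

Each position contains, at distance at least $B$, the precursor of the chosen use of $v^+$. For a route that is not the exception, this precursor is remote in $g$, and the use of $g$ selected by the route reaches it. By Lemma~\ref{lem:exchange}, at most $w_0+1$ uses of $g$ are selected. So the bundle has load at most $w$, and Lemma~\ref{lem:ticket} gives a run of $\M_w$ with counters $(m,n)$.\qed

\end{document}
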